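\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\def\A{\mathbb{A}}
\def\V{\mathbb{V}}
\def\g{\mathfrak{g}}
\def\rk{\operatorname{rk}}
\def\Hom{\operatorname{Hom}}

\begin{document}

\title{The Tower Property for Theta Lifts on Higher Metaplectic Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedberg and Ginzburg extended the theta correspondence to higher degree covers of symplectic and orthogonal groups. They proved that the first non-zero lift in a tower is cuspidal, and that in equal rank the lift is functorial on unramified principal series in general position. We give short proofs of both theorems. The global vanishing of Fourier coefficients that is needed follows from a differential equation at one complex place. The constant terms of the lift are then found by repeating one orbit computation, which also works over a $p$-adic field.
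\end{abstract}
\maketitle

\section{Introduction}

The classical theta lifts of a cusp form on a symplectic group to the orthogonal groups of a Witt tower are linked by their constant terms. Rallis \cite{Ra} showed that each constant term of a lift is a lower lift, so the first lift that does not vanish is cuspidal. The local counterpart is Kudla's description of the Jacquet modules of the Weil representation \cite{Ku1}.

For odd $r$, Friedberg and Ginzburg \cite{F-G2} constructed a lift to the $r$-fold cover of an orthogonal group. Its kernel is a Fourier--Jacobi coefficient of the theta representation $\Theta$ on the $r$-fold cover of a large symplectic group. Their main global result is the tower property for this lift (Theorem 2 there), and their main local result is its functoriality (Theorem 3 there). Both depend on an upper bound for the unipotent orbits of $\Theta$ (Theorem 1, part 1, there). The proofs, like those of the sequel \cite{F-G3}, use long sequences of Weyl conjugations and root exchanges in block matrices. We reprove these three statements without using any result of \cite{F-G2}. We do not treat the non-vanishing assertions in part 2 of their Theorem 1, on which neither main result depends.

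Two observations shorten the proof of the tower property. The first is that the cover splits at a complex place, where $\Theta$ is a constituent of a degenerate principal series attached to a flag with at most $r$ steps. So $\Theta$ satisfies a matrix differential equation of order $r$, and this kills the Fourier coefficients attached to every nilpotent $y$ with $y^r\ne0$. This replaces the $p$-adic descent argument of \cite{F-G2}. Matrix equations of this kind are studied by Gould \cite{Go} and Oda and Oshima \cite{O-O}. The passage from annihilators to Whittaker functionals is Matumoto's idea \cite{Mat}, applied to automorphic forms by Miller and Sahi \cite{M-S}. The archimedean orbit of $\Theta$ was computed by Gao and Tsai \cite{G-T}. We prove the little we need directly.

The second observation is that an isotropic subspace of the quadratic space determines an isotropic flag of length $r-1$ in the large symplectic space. We expand $\Theta$ along this flag one step at a time. At every step but the last, the surviving characters form a single orbit, and the integral unfolds. This is a coordinate-free substitute for the root exchanges of \cite{G-R-S}. The last step is Rallis's argument: the trivial character gives a lower lift, and the others contribute nothing.

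The same unfolding gives the local theorem, with no induction on the rank and without computing its modulus characters. It needs the orbit bound over a $p$-adic field. Karasiewicz, Okada and Wang \cite{K-O-W} determined the orbit for large $p$. We prove the bound for all $p\nmid r$ from general results of Gomez, Gourevitch and Sahi \cite{G-G-S1,G-G-S2}. Two devices in that proof are adapted from Propositions 4 and 6 of \cite{F-G2}: adjoining two Jordan blocks of size $r$, and comparing an exponent with its Weyl conjugate.

Section~\ref{groups} fixes notation and lists the standard facts we use, and Section~\ref{kernel} recalls the lift. Section~\ref{small} proves the orbit bound. The tower property is Theorem~\ref{tower} in Section~\ref{cusp}; it holds for non-split quadratic spaces as well. Functoriality is Theorem~\ref{unram} in Section~\ref{local}, which is not used in the earlier sections.

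\section{Groups, Covers and Theta Functions}\label{groups}

Let $r\ge3$ be odd and $r_1=(r-1)/2$. Let $F$ be a number field containing the $r$-th roots of unity, and $\psi$ a nontrivial character of $F\backslash\A$. Write $[H]=H(F)\backslash H(\A)$; this has volume one when $H$ is unipotent. Rational points and unipotent subgroups lift canonically to the covers \cite[Appendix I]{M-W}. Our integrands will descend to the linear groups, so we omit covers from the notation. Spaces of automorphic forms are taken smooth, hence stable under right translation. By continuity this does not affect whether a lift vanishes.

Let $\V$ be a symplectic space of dimension $2l$ and $\g=\mathfrak{sp}(\V)$. For $a,b\in\V$ let $a\cdot b\in\g$ be the map $x\mapsto\langle x,a\rangle b+\langle x,b\rangle a$. Put $(y|z)=\frac12\operatorname{tr}(yz)$ and $\psi_y(\exp z)=\psi((y|z))$. Then
$$(y\,|\,a\cdot b)=\langle ya,b\rangle .$$
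For an isotropic subspace $Y$, the unipotent radical of its stabilizer is $R(Y)=\exp(Y\cdot Y^\perp)$.

A \emph{grading} of $\V$ is a decomposition into weight spaces $\V_j$, $j\in\mathbb Z$, with $\V_i\perp\V_j$ unless $i+j=0$. It induces a grading of $\g$. The Bruhat decomposition gives the following.
\begin{itemize}
\item[(B)] Every isotropic subspace is conjugate under $\exp\g_{\ge1}(F)$ to a graded one, namely the span of the lowest weight terms of its vectors.
\end{itemize}

Let $\Theta=\Theta_\V$ be the theta representation of the $r$-fold cover of $Sp(\V)(\A)$. It consists of the residues of the Borel Eisenstein series at $\rho/r$, where $\rho=(l,\dots,1)$. We use two basic properties; see \cite[Section 2]{F-G1}, in particular Proposition 1 and the remark after it.
\begin{itemize}
\item[(T1)] The local components of $\Theta$ are the Langlands quotients of the principal series with exponent $\rho/r$, and $\Theta$ is orthogonal to the cusp forms.
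\item[(T2)] The constant term of $\theta\in\Theta_\V$ along $R(Y)$, restricted to $Sp(Y^\perp/Y)$, lies in $\Theta_{Y^\perp/Y}$.
\end{itemize}

We also use the mixed model of the Weil representation \cite{Ku2}. Let $\vartheta$ be a classical theta series on the Jacobi group of a symplectic space $\mathbb W$. For isotropic $Y\subset\mathbb W$, let $\vartheta^Y$ be its average over the subgroup $[Y]$ of the Heisenberg group.
\begin{itemize}
\item[(W)] We have $\vartheta(x)=\sum_{\gamma\in(\mathbb W/Y^\perp)(F)}\vartheta^Y(\gamma x)$. The function $\vartheta^Y$ is left invariant under $R(Y)(\A)$, and restricts to a theta series for $Y^\perp/Y$. This restriction respects the standard splittings of the dual pairs in a Witt tower.
\end{itemize}

\section{The Integral Kernel}\label{kernel}

Let $V$ be a nondegenerate quadratic space of dimension $k$, and $W$ a symplectic space of dimension $2n\ge2$. Form the orthogonal sum of $W$ and $r-1$ copies of $V$:
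$$\V=W\oplus(Ve_1\oplus\dots\oplus Ve_{r-1}),\qquad \langle ve_i,v'e_j\rangle=(-1)^i\delta_{i+j,r}\,(v,v').$$
Give $W$ weight $0$ and $Ve_i$ weight $r-2i$. Define $f\in\g_{-2}$ by $f(ve_i)=ve_{i+1}$, $f(Ve_{r-1})=0$ and $f(W)=0$. The group $SO(V)\times Sp(W)$ acts on $\V$, preserving the grading and $f$.

Let $U=\exp\g_{\ge1}$. The form $(f|[\ ,\ ])$ identifies $\g_1=Ve_{r_1}\cdot W$ with the symplectic space $V\otimes W$, so $U$ maps onto its Heisenberg group. Let $\vartheta$ denote a theta series for $V\otimes W$, pulled back to $U\rtimes(SO(V)\times Sp(W))$ so that it transforms under $\exp\g_{\ge2}(\A)$ by $\psi_f^{-1}$.

Let $\pi$ be a genuine cuspidal representation of the cover of $Sp(W)(\A)$ of degree $r$ if $k$ is even, and of degree $2r$ if $k$ is odd. Regard $\varphi\in\pi$ as a function on $U\rtimes Sp(W)$. The lift $\sigma(V)$ of $\pi$ is spanned by the functions
\begin{equation}\label{lift}
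h\longmapsto\int_{[U\rtimes Sp(W)]}\theta(xh)\,\vartheta(xh)\,\overline{\varphi(x)}\,dx,\qquad \theta\in\Theta_\V,
\end{equation}
on the $r$-fold cover of $SO(V)(\A)$. For split $V$ and a suitable basis, this is the integral (3.3) of \cite{F-G2}, with the character of $U$ absorbed into $\vartheta$. We then write $\sigma_{n,k}^{(r)}$ for $\sigma(V)$, as is done there. If $V=0$, then \eqref{lift} is the inner product of $\theta$ and $\varphi$, so $\sigma(0)=0$ by (T1).

\section{Fourier Coefficients of the Theta Representation}\label{small}

In this section $\V$ is any symplectic space.

\begin{proposition}\label{bound}
Fix a grading of $\V$, and let $y\in\g_{-2}(F)$ satisfy $y^r\ne0$. Then
$$\ell(\theta):=\int_{[\exp\g_{\ge2}]}\theta(u)\,\psi_y(u)^{-1}\,du$$
is zero for all $\theta\in\Theta$.
\end{proposition}

The orbit $\mathcal O_c$ of \cite{F-G2} is the largest symplectic partition with all parts at most $r$. So this proposition contains Theorem 1, part 1, of that paper.

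\begin{proof}
Since $r\ge3$, the field $F$ has a complex place $\nu$, and the cover splits there. By (T1), $\Theta_\nu$ is the spherical constituent of the principal series of $Sp_{2l}(\mathbb C)$ with exponent $\rho/r$.

Sort the numbers $\pm1/r,\dots,\pm l/r$ by their classes modulo $\mathbb Z$. The nonzero classes form at most $r_1$ pairs of opposite arithmetic progressions of step one. The zero class is $\{\pm1,\dots,\pm[l/r]\}$. So $\rho/r$ is Weyl conjugate to $\lambda-\rho_M$, where $\lambda$ is a character of a Levi subgroup
$$M=GL_{a_1}\times\dots\times GL_{a_{r_1}}\times Sp_{2[l/r]}.$$
Hence $\Theta_\nu$ is a constituent of the degenerate principal series $I$ induced from $\lambda$. The inducing parabolic stabilizes a flag in $\V$ with at most $r$ steps, each irreducible under $M$.

Let $\g$ act at $\nu$ by holomorphic derivatives. For dual bases $z_a,z^a$ of $\g$ put
$$C=\sum_a z_a\otimes z^a\in\operatorname{End}(\V)\otimes\mathcal U(\g).$$
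On $\V\otimes I$, the operator $2C$ differs from the Casimir operator by a scalar. The flag filters $\V\otimes I$ with at most $r$ quotients. Each is induced from an irreducible finite-dimensional representation of $M$, so $C$ acts on it by a scalar. Thus there is a monic polynomial $q$ of degree $r$ such that the matrix entries of $q(C)$ annihilate $I$, and therefore $\Theta$.

Take a homogeneous basis of $\V$ and a position at which $y^r$ has a nonzero entry $s$. Let $D\in\mathcal U(\g)$ be the entry of $q(C)$ in this position. It has degree at most $r$ and weight $2r$, and its degree $r$ symbol takes the value $s$ at $y$. Expand $D$ in Poincar\'e--Birkhoff--Witt monomials, with weights decreasing from left to right.

For $z\in\g_{\ge2}$ we have $\ell(z\theta)=c\,(y|z)\,\ell(\theta)$, with $c\ne0$ depending only on $\psi$. So $\ell$ kills each monomial containing a factor of weight greater than $2$. Any other monomial has at most $r$ factors, each of weight at most $2$, and total weight $2r$. It therefore has exactly $r$ factors, all of weight $2$. These are the only monomials that contribute to the symbol at $y$. Hence $0=\ell(D\theta)=c^rs\,\ell(\theta)$.
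\end{proof}

We apply this along a flag. Let $X_1,\dots,X_i$ be independent nonzero subspaces with isotropic sum, and put $L_j=X_1+\dots+X_j$. Let
$$R_j=\exp\Big(\sum_{m\le j}X_m\cdot L_m^\perp\Big)$$
be the unipotent radical of the stabilizer of $L_1\subset\dots\subset L_j$. Choose dual isotropic subspaces $X_j^*$. Identify $L_j^\perp/L_j$ with the orthogonal complement $\V^{(j)}$ of $X_1,X_1^*,\dots,X_j,X_j^*$. Then $R_i=R_{i-1}\rtimes R(X_i)$, where $R(X_i)$ is formed in $\V^{(i-1)}$. The group $R(X_i)$ is a central extension of $X_i\cdot\V^{(i)}$ by $Z_i=\exp(X_i\cdot X_i)$.

Fix surjections $y_j:X_j\to X_{j+1}$ for $j<i$. They define a character of $[R_{i-1}]$ by
$$\exp(a\cdot b)\mapsto\psi(\langle y_ja,b\rangle),\qquad a\in X_j,\ b\in L_j^\perp .$$
Let $\theta_{i-1}$ be the corresponding Fourier coefficient of $\theta$. A linear map $w:X_i\to\V^{(i)}$ extends this character, by the same formula, to a character $\psi_w$ of $[R_i]$. Let $\theta_w$ be the coefficient for $\psi_w$. The average of $\theta_{i-1}$ over $[Z_i]$ is $\sum_w\theta_w$.

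\begin{lemma}\label{rows}
\begin{enumerate}
\item If $i>r_1$, then $\theta_{i-1}$ is left invariant under $Z_i(\A)$, and $\theta_w=0$ unless $w$ has isotropic image.
\item If $i=r$, then $\theta_{i-1}$ is left invariant under $R(X_i)(\A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $X_j$ weight $2(i-j)+1$, the dual spaces the opposite weights, and $\V^{(i)}$ weight $0$. Then $\exp\g_{\ge2}=R_{i-1}Z_i$. A nontrivial character of $[Z_i]$ corresponds to a nonzero map $T:X_i\to X_i^*$. Together with the $y_j$ it defines $y\in\g_{-2}$, acting by
$$X_1\twoheadrightarrow\cdots\twoheadrightarrow X_i\xrightarrow{\ T\ }X_i^*\hookrightarrow\cdots\hookrightarrow X_1^*.$$
So $y^{2i-1}\ne0$. As $2i-1\ge r$, the coefficient vanishes by Proposition~\ref{bound}.

Next give $X_j$ weight $2(i-j)+2$. Now $\exp\g_{\ge2}=R_i$ and $\psi_w=\psi_y$, where $y$ acts as above with $T$ replaced by $X_i\xrightarrow{w}\V^{(i)}\xrightarrow{w^*}X_i^*$. If the image of $w$ is not isotropic, then $y^{2i}\ne0$. If $w\ne0$, then $y^i\ne0$. Proposition~\ref{bound} gives the remaining assertions.
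\end{proof}

\section{Cuspidality of the First Occurrence}\label{cusp}

Return to the setting of Section~\ref{kernel}. Fix a nonzero isotropic subspace $X\subset V$, and write $V=X\oplus V'\oplus X^*$. Primes denote the objects attached to $V'$. Let $N$ be the unipotent radical of the stabilizer of $X$ in $SO(V)$. Its Lie algebra is spanned by the elements
\begin{equation}\label{nxv}
n(x,v)=\sum_{j=1}^{r-1}(-1)^j\,xe_j\cdot ve_{r-j},\qquad x\in X,\ v\in X^\perp .
\end{equation}
The constant term of \eqref{lift} along $N$, at the identity, is
$$\mathcal P=\int_{[J]}\theta\,\vartheta\,\overline\varphi,\qquad J=NU\rtimes Sp(W).$$

Define subgroups of $J$ by
$$A=N\exp(\g_{\ge2}+Xe_{r_1}\cdot W),\qquad J_1=N\exp(\g_{\ge2}+X^\perp e_{r_1}\cdot W)\,Sp(W).$$
Then $A$ is normal in $J_1$, and $\psi_f$ is a character of $[A]$ fixed by $J_1$. Put $\Xi=\vartheta^{X\otimes W}\,\overline\varphi$. Since $N$ acts on $V\otimes W$ through $R(X\otimes W)$, property (W) gives
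\begin{equation}\label{xi}
\Xi(ax)=\psi_f(a)^{-1}\,\Xi(x),\qquad a\in A(\A).
\end{equation}

We use the notation of Section~\ref{small} with $X_i=Xe_i$, $X_i^*=X^*e_{r-i}$ and $y_j=f|_{X_j}$. Thus, for $0\le i\le r-1$, the function $\theta_i$ is the coefficient of $\theta$ for $(R_i,\psi_f)$, and $\V^{(r-1)}=\V'$. Let $J_i$ be the subgroup of $J_1$ preserving $L_1,\dots,L_i$; all of $J_1$ preserves $L_1$. The group $J_i$ acts trivially on $L_j/L_{j-1}$ for $j\le i$. So it fixes the character $\psi_f$ of $R_{i-1}$, and it permutes the maps $w:X_i\to\V^{(i)}$ through its action on $L_i^\perp/L_i$.

Call $w$ \emph{admissible} if its image is isotropic and $\psi_w=\psi_f$ on $A\cap R_i$. The set of admissible maps is stable under $J_i(F)$.

\begin{lemma}\label{step}
Let $1\le i\le r-1$.
\begin{enumerate}
\item The $(A\cap R_i,\psi_f)$-coefficient of $\theta_{i-1}$ is the sum of $\theta_w$ over the admissible $w$.
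\item If $i\le r-2$, the admissible maps form one $J_i(F)$-orbit. It contains $f|_{X_i}$, whose stabilizer is $J_{i+1}$.
\item If $i=r-1$, an admissible map has no component in $V'e_{r-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $i\le r_1$, then $Z_i\subset A$ and $\psi_f$ is trivial on $Z_i$. If $i>r_1$, then $\theta_{i-1}$ is invariant under $Z_i(\A)$ by Lemma~\ref{rows}. In both cases the coefficient is the sum of $\theta_w$ over those $w$ with $\psi_w=\psi_f$ on $A\cap R_i$.

Let $w$ be such a map, and let $d=r-2i$ be the weight of $X_i$. The group $A\cap R_i$ contains $\exp(a\cdot b)$ for all $a\in X_i$ and $b\in\V^{(i)}_{\ge1-d}$. So $(w-f)a$ is orthogonal to all such $b$, which means that
\begin{equation}\label{lead}
(w-f)(X_i)\subset\V^{(i)}_{\ge d}.
\end{equation}

It remains to see that only isotropic images occur. For $i>r_1$ this is Lemma~\ref{rows}. For $i<r_1$ the image lies in $\V_{\ge1}$, by \eqref{lead}. For $i=r_1$, take $x,x'\in X$ and put $a=xe_i$, $a'=x'e_i$. The element $n(x,x')$ lies in the Lie algebra of $A\cap R_i$, and $\psi_f$ is trivial on $N$. Evaluating $\psi_w$ by \eqref{nxv} gives $\langle wa,fa'\rangle+\langle fa,wa'\rangle=0$. The left side equals $\langle wa,wa'\rangle$, because $f(X_i)$ and $(w-f)(X_i)\subset\V_{\ge1}$ are both isotropic.

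(2) Let $w$ be admissible. By \eqref{lead}, the lowest weight term of $wa$ is $fa$. So by (B) there is $\gamma\in U(F)\cap Sp(\V^{(i)})$ carrying $X_{i+1}$ to $w(X_i)$. Comparing lowest weight terms gives $w=\gamma\circ f$.

We can take $\gamma\in J_1$. If $i>r_1$ this is automatic, since $X^*e_{r_1}$ is not in $\V^{(i)}$. If $i\le r_1$, then $w(X_i)\subset W^\perp$ by \eqref{lead}. We then apply (B) inside $\V^{(i)}\cap W^\perp$, where all weights are odd, and get $\gamma\in\exp\g_{\ge2}$. As $\gamma$ fixes $L_i$ pointwise, it lies in $J_i$. Finally, an element of $J_i$ fixes $f|_{X_i}$ exactly when it preserves $L_{i+1}$.

(3) Here $N\subset A\cap R_i$. Evaluating $\psi_w$ on $n(x,v)$, for $v\in V'$, gives $\langle w(xe_{r-1}),ve_1\rangle=0$.
\end{proof}

The next lemma concerns the smaller space $\V'$. Put $J'=U'\rtimes Sp(W)$.

\begin{lemma}\label{kill}
Let $Y\ne0$ be a graded isotropic subspace of $\V'$ with $Y\cap V'e_{r-1}=0$, and let $B=J'\cap R(Y)$. Then $\int_{[B]}(\vartheta'\overline\varphi)(bx)\,db=0$ for all $x$.
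\end{lemma}

\begin{proof}
Suppose $Y\not\subset W$. Let $j$ be the largest index with $Y\cap V'e_j\ne0$, and take $a\ne0$ in this intersection. Then $j\le r-2$, so $fa\ne0$. Also $Y\cap V'e_{j+1}=0$, so $V'e_{r-j-1}\subset Y^\perp$. Choose $a'\in V'e_{r-j-1}$ with $\langle fa,a'\rangle\ne0$. The element $a\cdot a'$ has weight $2$ and lies in $Y\cdot Y^\perp$. Thus $\psi_f$ is nontrivial on $B\cap\exp\g'_{\ge2}$. The integrand transforms under this group by $\psi_f^{-1}$, so the integral vanishes.

Suppose $Y\subset W$. Then $B=\exp(Y\cdot\V'_{\ge1})\rtimes R_W(Y)$, where $R_W(Y)$ is $R(Y)$ formed in $W$. Integration over the first factor replaces $\vartheta'$ by $(\vartheta')^{V'\otimes Y}$. By (W) this function is left invariant under $R_W(Y)(\A)$. What remains is a constant term of $\varphi$, which is zero.
\end{proof}

We can now prove the tower property.

\begin{theorem}\label{tower}
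If $\sigma(V')=0$, then the constant term of $\sigma(V)$ along $N$ vanishes. In particular, let $k\ge3$, and suppose that $\sigma^{(r)}_{n,m}=0$ whenever $1\le m<k$ and $m\equiv k\bmod2$. Then $\sigma^{(r)}_{n,k}$ is cuspidal.
\end{theorem}

\begin{proof}
The groups $N$ include the unipotent radicals of all maximal parabolic subgroups, and $\sigma(0)=0$. So the second assertion follows from the first. Right translation only changes the data, so it suffices to show that $\mathcal P=0$ for all data.

Every sum unfolded below is part of a Fourier series of a smooth function of uniform moderate growth. It converges absolutely, with moderate growth in the $Sp(W)$ variable. Since $\varphi$ decreases rapidly, each unfolding is justified by Fubini's theorem.

For $1\le i\le r-1$ put
$$\mathcal P_i=\int_{[J_i]}\theta_{i-1}\,\Xi .$$
Let $\mathcal P_i(b)$ be this integral with $\theta$ and $\vartheta$ right translated by $b\in NU(\A)$. By (W), $\vartheta\overline\varphi=\sum_{\gamma\in J_1(F)\backslash J(F)}\Xi(\gamma\,\cdot)$. Hence
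$$\mathcal P=\int_{J_1(\A)\backslash J(\A)}\mathcal P_1(b)\,db .$$

The group $A\cap R_i$ is normal in $J_i$. By \eqref{xi}, we may therefore replace $\theta_{i-1}$ in $\mathcal P_i$ by its $(A\cap R_i,\psi_f)$-coefficient. For $i\le r-2$, Lemma~\ref{step} shows that this coefficient is $\sum_{\gamma\in J_{i+1}(F)\backslash J_i(F)}\theta_i(\gamma\,\cdot)$. Hence
$$\mathcal P_i=\int_{J_{i+1}(\A)\backslash J_i(\A)}\mathcal P_{i+1}(b)\,db .$$
So it is enough to show that $\mathcal P_{r-1}=0$ for all data.

The action on $L_{r-1}^\perp/L_{r-1}=\V'$ shows that $J_{r-1}=(A\cap R_{r-1})\rtimes J'$. By (W), the restriction of $\Xi$ to $J'$ has the form $\vartheta'\overline\varphi$. So Lemma~\ref{step}(1) gives
\begin{equation}\label{last}
\mathcal P_{r-1}=\int_{[J']}\ \sum_{w\ \mathrm{admissible}}\theta_w\,\vartheta'\,\overline\varphi .
\end{equation}

The function $\theta_w$ with $w=0$ is obtained by integrating the constant term of $\theta$ along $R(L_{r-1})$ over a unipotent subgroup of $GL(L_{r-1})$. This subgroup commutes with $Sp(\V')$. By (T2), the term $w=0$ of \eqref{last} is therefore an integral of values of functions in $\sigma(V')$. It vanishes by hypothesis.

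Now take the $J'(F)$-orbit of an admissible $w\ne0$. By (B) we may assume that the image $Y$ of $w$ is graded. Then $Y\cap V'e_{r-1}=0$ by Lemma~\ref{step}(3). The orbit contributes
$$\int_{J'_w(F)\backslash J'(\A)}\theta_w\,\vartheta'\,\overline\varphi ,$$
and the stabilizer $J'_w$ contains $B=J'\cap R(Y)$ as a normal subgroup. Apply Lemma~\ref{rows}(2) with $X_r=Y$ and $y_{r-1}=w$. It shows that $\theta_w$ is left invariant under $R(Y)(\A)$. So the integral of Lemma~\ref{kill} occurs as an inner integration, and the contribution is zero.
\end{proof}

\section{The Unramified Lift}\label{local}

In this section $F$ is a finite extension of $\mathbb Q_p$ containing the $r$-th roots of unity, with $p\nmid r$. (The local vanishing used in \cite{F-G2} is proved there for $p\nmid2r$.) Subscripts denote twisted Jacquet modules. Since $r$ is odd, the map $t^r\mapsto\tilde t^{\,r}$ splits the $r$-fold cover canonically over the $r$-th powers in a split torus. Our principal series depend only on the restrictions of the inducing characters to $F^{\times r}$, and all characters below are restricted to that group.

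We first need a local form of Proposition~\ref{bound}. We use three known results.
\begin{itemize}
\item[(L1)] The normalized Jacquet module of $\Theta$ for the Borel subgroup is irreducible, with exponent $-\rho/r$. See \cite[Theorem I.2.9]{K-P} for $GL_m$, and \cite{Gao} for general covers. Consequently every Jacquet module of $\Theta$ is irreducible. It embeds in the principal series of the Levi subgroup with this exponent, so it is a tensor product of theta representations of the blocks.
\item[(L2)] The theta representation $\Theta_{GL_m}$ of a block $GL_m$ is generic if and only if $m\le r$ \cite[Theorem I.3.5]{K-P}.
\item[(L3)] Let $\tau$ be a smooth representation of a cover of a reductive group. Given a grading $S$ and $y\in\g_{-2}$, let $\tau_{S,y}$ be the Jacquet module for $(\exp\mathfrak l,\psi_y)$. Here $\mathfrak l$ is a maximal subalgebra of $\g_{\ge1}$ isotropic for $(y|[\ ,\ ])$. Write $\tau_y$ when $S$ comes from an $\mathfrak{sl}_2$-triple through $y$, and say that $y$ \emph{occurs} if $\tau_y\neq0$. There is a surjection $\tau_y\to\tau_{S,y}$ \cite[Theorem A]{G-G-S1}. It is bijective if the orbit of $y$ is maximal among those that occur \cite[Theorem D]{G-G-S2}.
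\end{itemize}

\begin{proposition}\label{localbound}
If $\Theta_{S,y}\ne0$, then $y^r=0$.
\end{proposition}

\begin{proof}
By (L3) we need only consider those $y$ that occur. Suppose $y=(y_1,\dots,y_s,y')$ lies in a Levi subalgebra $\prod\mathfrak{gl}_{a_i}\times\mathfrak{sp}_{2l'}$, with each $y_i$ regular. Add to the grading of its $\mathfrak{sl}_2$-triple a large multiple $tZ$ of a central element defining this Levi. Then $\Theta_{S,y}$ is the module attached to $y$ of the Jacquet module of $\Theta$. So (L1)--(L3) give:
\begin{itemize}
\item[($*$)] If all $a_i\le r$ and $y'$ occurs in $\Theta_{Sp_{2l'}}$, then $y$ occurs. The converse holds for maximal $y$.
\end{itemize}
In $\mathfrak{gl}_m$ every nilpotent element is regular in a Levi subalgebra. The same reasoning thus proves the proposition for $\Theta_{GL_m}$, which recovers a result of Savin and Cai \cite{C}.

\emph{Step 1: $\rk y^r$ is bounded independently of $l$.} We may take $y$ maximal. Choose the Levi as small as possible, so that the multiplicity spaces of $y'$ are anisotropic. Then the parts of $y'$ are even, and each has multiplicity at most $4$. By ($*$), $\rk y^r=\rk y'^{\,r}$ and $y'$ occurs. It suffices to bound the parts of $y'$.

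By (L1), $\Theta_{Sp_{2l'}}$ embeds in the representation induced from $\Theta_{GL_{l'}}$ on the Siegel parabolic. The grading attached to $y'$ has $\g_1=0$. By \cite[Theorem 6.9]{B-Z}, some orbit of $\exp\g_{\ge2}$ on the Lagrangians supports a $\psi_{y'}$-equivariant functional. By (B) this orbit contains a graded Lagrangian $\Lambda$. The character $\psi_{y'}$ must be trivial on $R(\Lambda)\cap\exp\g_{\ge2}$, which says that $y'\Lambda\subset\Lambda$. Moreover $\Theta_{GL(\Lambda)}$ must have a nonzero module for $y'|_\Lambda$. Hence $y'^{\,r}$ kills $\Lambda$, and by duality also the quotient by $\Lambda$. So $y'^{\,2r}=0$.

\emph{Step 2: the largest value $e$ of $\rk y^r$, over all $l$, is zero.} Take an element attaining $e$, and adjoin a regular element of $\mathfrak{gl}_r$. By ($*$) the result $y_0$ occurs. Let $y$ be maximal with $y_0$ in the closure of its orbit. Then $\rk y^j\ge\rk y_0^j$ for all $j$, with equality for $j=r$. The multiplicity of the part $r$ in $y$ is $\rk y^{r-1}-2\rk y^r+\rk y^{r+1}$, so it is at least $2$.

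Thus $y=(y_1,y')\in\mathfrak{gl}(L)\times\mathfrak{sp}_{2l-2r}$, with $\dim L=r$, $y_1$ regular and $\rk y'^{\,r}=e$. The scalars $z(a)\in GL(L)$ form the torus of an $SL_2$ that centralizes an $\mathfrak{sl}_2$-triple through $y$. We compute the action of $z(a)$ on $\Theta_y$ for $a\in F^{\times r}$.

Normalize the Jacquet module for each subalgebra $\mathfrak l$ by twisting with $\delta_{\mathfrak l}^{-1/2}$, where $\delta_{\mathfrak l}$ is the modulus of $z(a)$ on $\mathfrak l$. Let $\mathfrak c$ be the centralizer of $y$ in the Lie algebra of $R(L)$. The bijection in (L3) is built by letting $t$ increase from $0$; see \cite[Section 1.4]{G-G-S2}. It is composed of maps of two kinds. The first are Stone--von Neumann isomorphisms, which commute with the normalized action. The second are quotient maps in which $\mathfrak l$ is enlarged by a graded piece of $\mathfrak c$, and each piece is added once. So $z(a)$ acts on the normalized $\Theta_y$ by $\delta_{\mathfrak c}^{1/2}$ times its scalar on the normalized Jacquet module along $R(L)$.

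By (L1) the latter scalar is $|a|^{-(2l-r+1)/2}$. The part of $\mathfrak c$ on which $z(a)$ acts by $a$ has dimension $\dim\ker y'^{\,r}=2l-2r-e$. The part on which it acts by $a^2$ has dimension $(r+1)/2$. So $\delta_{\mathfrak c}=|a|^{2l-r+1-e}$, and $z(a)$ acts by $|a|^{-e/2}$. Up to a unitary Weil factor, the normalized action extends to a cover of the $SL_2$. There $z(a)$ is conjugate to its inverse, up to a root of unity. Hence $e=0$.
\end{proof}

It follows that Lemma~\ref{rows} holds for Jacquet modules when the $X_j$ are lines. Indeed, for its first grading $\g_1$ is nondegenerate when $T\ne0$, and for its second $\g_1=0$. So in both cases the Jacquet module for $(\exp\g_{\ge2},\psi_y)$ vanishes if $\Theta_{S,y}$ does.

Now let $V$ be split of dimension $k=2n$ or $2n+1$. Let $\omega$ be the Weil representation for $V\otimes W$, on which $\exp\g_{\ge2}$ acts by $\psi_f^{-1}$. The local kernel is $\Omega=(\Theta\otimes\omega)_U$. Let $\pi(\xi)$ and $\pi(\chi)$ be the genuine principal series of the covers of $SO(V)$ and $Sp(W)$ attached to unramified characters $\xi_1,\dots,\xi_n$ and $\chi_1,\dots,\chi_n$. As usual, for odd $k$ the inducing data of $\pi(\chi)$ include the Weil factor attached to $\omega$.

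We say that $\xi$ is in \emph{general position} if $\pi(\xi)$ is irreducible and the $2n$ characters $\xi_i^{\pm1}$ are distinct and different from $|\cdot|^{c_0}$. Here $c_0$ is a real number depending only on $k$ and $r$, which appears in the proof. No condition on $\chi$ is needed.

\begin{theorem}\label{unram}
Suppose that $\xi$ is in general position and that $\Hom(\Omega,\pi(\xi)\otimes\pi(\chi))\ne0$. Then $\{\xi_i^{\pm1}\}=\{\chi_j^{\pm1}\}$. Equivalently, $\xi_i=\chi_i$ for all $i$ after applying an element of the Weyl group of $Sp(W)$ to $\chi$.
\end{theorem}

\begin{proof}
By a \emph{power} we mean a character $|a|^c$, with $c$ real and depending only on $k$ and $r$. Let $\mu$ be any one of the $\xi_i^{\pm1}$.

The hypothesis gives an $Sp(W)$-invariant map from $\Omega\otimes\pi(\chi)^\vee$ to $\pi(\xi)$, which is onto by irreducibility. Choose an isotropic line $X$ such that $\mu$ is an exponent of the normalized Jacquet module $\pi(\xi)_N$, and let $D=F^{\times r}\subset GL(X)$. We obtain a nonzero functional on $(\Theta\otimes\omega\otimes\pi(\chi)^\vee)_J$ on which $D$ acts by $\mu$ times a power.

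We now unfold as in Theorem~\ref{tower}, with Frobenius reciprocity in place of Fubini's theorem. Each use of it twists the action of $D$ by a modulus character, which is a power. In the mixed model, $\omega$ is compactly induced from the representation $\omega'$ of $J_1$, on which $D$ acts by a power. Put $\Theta_i=\Theta_{R_i,\psi_f}$.

As in Lemma~\ref{step}(1), the module $(\Theta_{i-1})_{A\cap R_i,\psi_f}$ is the space of compactly supported sections of an equivariant sheaf on the admissible maps $w$. Its stalks are $\Theta_w=\Theta_{R_i,\psi_w}$. For $i\le r-2$, Lemma~\ref{step}(2) shows that this module is compactly induced to $J_i$ from the representation $\Theta_i$ of $J_{i+1}$. We thus reach $i=r-1$.

By \cite[Theorem 6.9]{B-Z}, some orbit of $DJ'$ on the admissible maps supports an equivariant functional. So for some admissible $w$ there is a nonzero functional on
$$\Theta_w\otimes\omega'\otimes\pi(\chi)^\vee$$
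that is equivariant under the stabilizer of $w$ in $DJ'$. The equivariance is by $\mu$ times a modulus character and a power.

If $w=0$, then $D$ acts on $\Theta_w$ through the center of $GL(L_{r-1})$, hence by a power by (L1). So $\mu$ is a power. This defines $c_0$, and the case is excluded by general position.

So $w\ne0$, and we may assume that its image $Y$ is graded. By Lemma~\ref{rows}(2), $R(Y)$ acts trivially on $\Theta_w$. The first case in the proof of Lemma~\ref{kill} then forces $Y\subset W$. The second case shows that the functional factors through
$$\Theta_w\otimes\omega'_{V'\otimes Y}\otimes\pi(\chi)^\vee_{R_W(Y)} .$$

For $a\in F^{\times r}$, consider the element that acts by $a$ on both $X$ and $Y$. It stabilizes $w$. It acts on the first factor through the center of $GL(L_{r-1}+Y)$, hence by a power. On the second it acts by a power times the Weil factor. Its generalized eigencharacters on the third are the $\chi_j^{\pm1}$, times a power and the inverse Weil factor. Hence $\mu=\chi_j^{\pm1}|\cdot|^{c_1}$ for some $j$, with $c_1$ real and independent of $\mu$.

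Thus the $2n$ distinct characters $\xi_i^{\pm1}$ all occur in the list of the $2n$ characters $\chi_j^{\pm1}|\cdot|^{c_1}$. The two lists therefore agree. Multiplying the members of each gives $1=|\cdot|^{2nc_1}$, so $c_1=0$.
\end{proof}

\end{document}
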